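\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\title{Convergence to the uniform distribution of self-repelling diffusions
with general weights on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the normalized occupation measure of a solution of
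\[
dX_t=\sqrt2\,dW_t(X_t)-\beta(t)\nabla V_{\mu_t}(X_t)\,dt
\]
on a compact Riemannian manifold. For self-repelling $V$, convergence of
$\mu_t$ to the uniform distribution was known for weights $\beta$ below a
small multiple of $\log t$ and for exactly linear weights. Holbach and
Raimond raised the question whether it survives an increase of the weight.
We treat kernels for which $-\Delta_xV$ is a Mercer kernel, such as the
smooth isotropic Mercer kernels on spheres. Convergence holds for every
nonnegative weight $\beta=O(t/\log t)$ and every concave one, and for all
nonnegative weights if the kernel is strictly positive definite. For concave
$\beta=O(t^{1-\gamma})$ we prove a central limit theorem with an explicit
variance, and deduce a comparison theorem: a larger weight does not increase
the asymptotic mean square error. For $V(x,y)=x\cdot y$ on the sphere and
$\beta(t)=t^\alpha$, the barycenter of $\mu_t$ decays with the exact exponent
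$(1+\alpha)/2$, for every $\alpha>0$. Two counterexamples show that
convergence can fail for exponential weights and for general Mercer kernels.
The main tool is a pathwise inequality for the entropy production, which
replaces spectral gap estimates.
\end{abstract}

\section{Introduction and main results}

Let $\M$ be a smooth compact connected Riemannian manifold without boundary,
of dimension $n$, and let $\cU$ be its uniform distribution. Given a smooth
kernel $V\colon\M^2\to\R$, a finite signed measure $\mu$ and a function $f$,
set
\[
V_\mu(x)=\int_\M V(x,y)\,\mu(dy),\qquad Vf=V_{f\cU}.
\]
We study the self-interacting diffusion
\begin{equation}\label{eq:sde}
dX_t=\sqrt2\,dW_t(X_t)-\beta(t)\nabla V_{\mu_t}(X_t)\,dt,
\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds,
\end{equation}
from an arbitrary starting point. Here $W$ is a standard Brownian vector
field, so that the generator is $\Delta$ when there is no drift. A
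\emph{weight} is any continuous function
$\beta\colon[0,\infty)\to[0,\infty)$, and throughout
\[
g(t)=\beta(t)/t .
\]
Subtracting a function of $y$ from $V(x,y)$ leaves \eqref{eq:sde} unchanged,
so we suppose that $\cU(V(\cdot,y))=0$ for all $y$.

We write $\langle\cdot,\cdot\rangle$ and $\norm\cdot_2$ for the inner product
and norm of $L^2(\cU)$, and $\norm\cdot$ for the norm of $C^3(\M)$. The
letters $c,C$ stand for positive deterministic constants which may vary from
line to line, and $t_0\ge1$ is a sufficiently large fixed integer.

The following condition is in force everywhere except in
Section~\ref{sec:trap}.

\begin{ass}\label{ass:V}
The kernel $K=-\Delta_xV$ is a Mercer kernel: it is symmetric, and
$\langle f,Kf\rangle\ge0$ for all $f\in L^2(\cU)$.
\end{ass}

A symmetric $V$ satisfies Assumption~\ref{ass:V} exactly when it is a Mercer
kernel that commutes with $\Delta$, that is, when
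\begin{equation}\label{eq:spectral}
V(x,y)=\sum_{k\ge1}a_ke_k(x)e_k(y),\qquad a_k\ge0,\qquad
-\Delta e_k=\lambda_ke_k,
\end{equation}
for an orthonormal basis $(e_k)$ of the centered functions. Up to additive
constants, this covers heat kernels on any $\M$, smooth translation invariant
Mercer kernels on tori, and smooth isotropic Mercer kernels on spheres. The
standard example is $V(x,y)=x\cdot y$ on $\Sp^n$. Symmetry of $V$ is not
required, however: any smooth Mercer kernel $k$ yields the example
$V=-\Delta_yk$.

Call $V$ \emph{separating} if $\cU$ is the only probability measure $\mu$
with $V_\mu=0$. This holds for \eqref{eq:spectral} when all $a_k$ are
positive. Our first result needs no regularity of the weight beyond
continuity.

\begin{thm}\label{thm:all}
For every weight, almost surely $\norm{V_{\mu_t}}\le t^{-1/2+o(1)}$.
Moreover, $\mu_t\to\cU$ weakly, almost surely, in each of the following
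cases:
\begin{enumerate}
\item[(i)] $V$ is separating, and $\beta$ is arbitrary;
\item[(ii)] $\beta(t)=O(t/\log t)$.
\end{enumerate}
\end{thm}

To describe the size of the error, let $Gf$ be the centered solution of
$-\Delta u=f-\cU(f)$. Let $H$ be the Hilbert space of centered $H^1$
functions, with norm $\norm{\nabla u}_2$. Since
$\cU(\nabla Vu\cdot\nabla w)=\langle Ku,w\rangle$, the operator $V$ is
bounded, self-adjoint and nonnegative on $H$. Define
\begin{equation}\label{eq:sigma}
\sigma_\beta^2(T,f)=2\int_0^T
\Big\lVert\nabla\exp\Big(-\int_t^Tg(s)\,ds\;V\Big)Gf\Big\rVert_2^2\,dt .
\end{equation}
For the kernels \eqref{eq:spectral} this reads
\[
\sigma_\beta^2(T,f)=\sum_{k\ge1}\frac{2\langle f,e_k\rangle^2}{\lambda_k}
\int_0^T\exp\Big(-2a_k\int_t^T\frac{\beta(s)}s\,ds\Big)dt .
\]

\begin{ass}\label{ass:sub}
The function $g$ is nonincreasing on $[t_0,\infty)$.
\end{ass}

Every concave weight satisfies Assumption~\ref{ass:sub}. Examples are $b$,
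$b\log(1+t)$ and $bt^\alpha$, with any $b>0$ and $0<\alpha\le1$.

\begin{thm}\label{thm:sub}
Suppose that Assumption~\ref{ass:sub} holds, and let $f\in C^\infty(\M)$ be
nonconstant.
\begin{enumerate}
\item[(i)] Almost surely,
$|(\mu_T-\cU)(f)|\le T^{-1+o(1)}\sigma_\beta(T,f)\le T^{-1/2+o(1)}$.
\item[(ii)] If also $\beta(t)=O(t^{1-\gamma})$ for some $\gamma>0$, then
\[
\frac{T\,(\mu_T-\cU)(f)}{\sigma_\beta(T,f)}
\xrightarrow{\ \mathrm{law}\ }\cN(0,1),\qquad
\E\big[(\mu_T-\cU)(f)^2\big]\sim\frac{\sigma_\beta^2(T,f)}{T^2}.
\]
\item[(iii)] \emph{(Comparison.)} Let $\beta$ and $\tilde\beta$ both satisfy
the hypotheses of (ii), with $\tilde\beta\ge\beta$ for large $t$. Then the
corresponding occupation measures satisfy
\[
\limsup_{T\to\infty}
\frac{\E[(\tilde\mu_T-\cU)(f)^2]}{\E[(\mu_T-\cU)(f)^2]}\le1 .
\]
\end{enumerate}
\end{thm}

For rates beyond linear weights we need a nondegeneracy condition on $V$.

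\begin{ass}\label{ass:nd}
No nonzero function in the linear span of $\{V(\cdot,y):y\in\M\}$ has a point
at which both its gradient and its Hessian vanish.
\end{ass}

This holds for $V(x,y)=x\cdot y$ on $\Sp^n$, where the span consists of the
linear functions.

\begin{ass}\label{ass:super}
On $[t_0,\infty)$ the function $g$ is positive, $C^1$ and nondecreasing,
$\log g$ is concave, and $\log g(t)=o(t)$.
\end{ass}

\begin{thm}\label{thm:super}
Under Assumptions~\ref{ass:nd} and~\ref{ass:super}, for every
$f\in C^\infty(\M)$, almost surely
\[
(\mu_t-\cU)(f)=O\bigg(\sqrt{\frac{\log\beta(t)}{t}}\bigg),\qquad
\norm{V_{\mu_t}}=O\bigg(\sqrt{\frac{\log\beta(t)}{t\beta(t)}}\bigg).
\]
In particular, $\mu_t\to\cU$ weakly, almost surely.
\end{thm}

For power weights, a single limit law holds below, at and above linear
growth.

\begin{thm}\label{thm:power}
Let $\beta(t)=bt^\alpha$ with $b,\alpha>0$. If $\alpha>1$, suppose that
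Assumption~\ref{ass:nd} holds. Let $u$ be smooth with $f=Ku\ne0$, and set
$\xi_t=\sqrt{t\beta(t)}\,\mu_t(f)$. Then almost surely
\[
\frac1T\int_0^T\delta_{\xi_t}\,dt\xrightarrow{\ w\ }
\cN\big(0,\langle u,Ku\rangle\big),
\qquad
\limsup_{t\to\infty}\frac{\log|\mu_t(f)|}{\log t}=-\frac{1+\alpha}2 .
\]
\end{thm}

\begin{remark}
The growth condition $\log g(t)=o(t)$ in Theorem~\ref{thm:super} is optimal.
For one kernel satisfying Assumptions~\ref{ass:V} and~\ref{ass:nd},
convergence fails almost surely for $\beta(t)=te^{ct}$, for every $c>0$
(Proposition~\ref{prop:exp}). Also, Assumption~\ref{ass:V} cannot be replaced
by the requirement that $V$ itself be a centered Mercer kernel
(Proposition~\ref{prop:trap}).
\end{remark}

\begin{remark}
We leave open the case of superlinear weights for kernels that are not
separating and violate Assumption~\ref{ass:nd}. The variance comparison is
proved only in the range of Theorem~\ref{thm:sub}(ii). Self-attraction is not
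considered.
\end{remark}

\begin{example}[Moderate self-repulsion]\label{ex:log}
Take $V(x,y)=x\cdot y$ on $\Sp^n$ and $\beta(t)=b\log(1+t)$. For every $b>0$,
Theorem~\ref{thm:sub} gives the almost sure exponent $1/2$. It is attained by
spherical harmonics of degree at least two, for which $\sigma_\beta^2$ is
linear in $T$. A coordinate function $x_i$ has $a_k=1/(n+1)$, $\lambda_k=n$
and $\norm{x_i}_2^2=1/(n+1)$. Hence
$\sigma_\beta^2(T,x_i)\sim T/(nb\log T)$, and
\[
\sqrt{bT\log T}\;\mu_T(x_i)\xrightarrow{\ \mathrm{law}\ }\cN(0,1/n).
\]
\end{example}

\begin{example}[Polynomial self-repulsion]
For the same kernel and $\beta(t)=bt^\alpha$ with any $\alpha>0$, the measure
$\mu_t$ converges to $\cU$, and its barycenter decays with the exact exponent
$(1+\alpha)/2$. The Gaussian law in Theorem~\ref{thm:power}, for $f=x_i$, is
again $\cN(0,1/n)$.
\end{example}

\subsection{Context}

Equation \eqref{eq:sde} with constant weight was introduced by Bena\"im,
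Ledoux and Raimond \cite{BLR}. For centered Mercer kernels, Bena\"im and
Raimond proved convergence to $\cU$ \cite{BR3} and a central limit theorem
\cite{BR4}, and they observed that stronger repulsion lowers the variance.
Theorem~\ref{thm:sub}(ii) with constant $\beta$ is contained in their work.

Logarithmic weights were first studied by Raimond \cite{R}. Holbach and
Raimond \cite{HR} proved convergence to $\cU$ for centered Mercer kernels of
finite rank. In the setting of Example~\ref{ex:log}, their theorem requires
$b<1/(2\kappa)$ and gives the exponent $\frac12-b\kappa$, where
$\kappa=2(n+3)$. They expected that neither the restriction on $b$ nor the
loss in the exponent is real, and more generally that convergence should
persist when the weight is increased. They pointed out that no comparison
theorem of this kind was available \cite[Section~1.1]{HR}. That question is
the starting point of the present paper. Their theorem also covers kernels
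that do not commute with $\Delta$ and slightly negative weights, which ours
do not.

For $\beta(t)=bt$ and a finite sum in \eqref{eq:spectral}, Bena\"im and
Gauthier \cite{BG} wrote \eqref{eq:sde} as a time-homogeneous diffusion with
an explicit Gaussian invariant measure and proved exponential ergodicity.
This gives Theorem~\ref{thm:power} for those kernels when $\alpha=1$. Their
rates were improved by L\"orler \cite{L}, and an invariant measure for
infinite sums on the circle was constructed in \cite{BCG}. The Gaussian
structure goes back to Tarr\`es, T\'oth and Valk\'o \cite{TTV}.
Table~\ref{tab} summarizes the situation on the sphere.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
$\beta(t)$ & earlier results on $\mu_t\to\cU$ & barycenter, this paper\\
\hline\hline
$b$ & all $b$ \cite{BLR,BR4,HR} & order $t^{-1/2}$\\ \hline
$b\log(1+t)$ & small $b$ \cite{HR} & order $(t\log t)^{-1/2}$, all $b$\\ \hline
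$bt^\alpha$, $0<\alpha<1$ & none & order $t^{-(1+\alpha)/2}$\\ \hline
$bt$ & all $b$ \cite{BG} & exponent $1$\\ \hline
$bt^\alpha$, $\alpha>1$ & none & exponent $(1+\alpha)/2$\\ \hline
\end{tabular}
\caption{The kernel $V(x,y)=x\cdot y$ on $\Sp^n$. In every row we obtain
$|(\mu_t-\cU)(f)|\le t^{-1/2+o(1)}$ almost surely for smooth $f$.}
\label{tab}
\end{table}

Self-repulsion is also used to reduce the variance in Monte Carlo methods.
See \cite{DHE,DA} for walks on finite graphs and \cite{YRL} for a repulsive
drift built from Stein's identity.

\subsection{Outline of proof}

The arguments in \cite{BLR,R,HR} freeze the potential and use the spectral
gap of the frozen diffusion. The available bound on this gap decays
exponentially in $\beta$, which limits the method to logarithmic weights. We
work instead with
\[
\ell_t=t\mu_t,\qquad \phi_t=V_{\ell_t},\qquad
D_t=\frac12\iint K(x,y)\,\ell_t(dx)\ell_t(dy),
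\]
so that the drift in \eqref{eq:sde} is $-g(t)\nabla\phi_t$. For constant $g$,
the energy $gD$ is the exponent of the invariant density in \cite{BG}.
Assumption~\ref{ass:V} gives $\dot D_t=-\Delta\phi_t(X_t)$, and we use this
relation in two ways.

First, it cancels the It\^o correction in $d\phi_t(X_t)$. The weight then
enters the evolution of $D_t+\phi_t(X_t)$ only through a nonpositive term,
and Theorem~\ref{thm:all} follows (Section~\ref{sec:energy}).

Second, it identifies the contraction of volume by the drift as
\begin{equation}\label{eq:Sigma}
\Sigma_{s,T}:=\int_s^Tg(t)\Delta\phi_t(X_t)\,dt=-\int_s^Tg(t)\,dD_t .
\end{equation}
As in \cite{Ru}, we regard this contraction as an entropy production. In
Section~\ref{sec:entropy} we show that for a vector field $\Theta$ depending
on the current potential, with high probability
\[
\int_s^T(\dv\Theta-|\Theta|^2)(X_t)\,dt
\le\tfrac12\Sigma_{s,T}+\text{a small error}.
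\]
The proof adapts the $L^2$ bound for Feynman--Kac semigroups of
nonreversible processes \cite{Wu} to a reference measure that is not
invariant. A related use of entropy, for particle systems whose drift has a
positive definite divergence, appears in \cite{BBG}.

The remaining theorems come from three choices of $\Theta$. The choice
$\Theta=0$ bounds $gD$ when $g$ is nonincreasing. A multiple of $\nabla Gh$
allows us to replace $h(X_t)$ by $\cU(h)$ in time integrals, even if $h$
depends on $\phi_t$. A multiple of $\nabla|\nabla\phi_t|^2$ shows that a large
potential produces much entropy, which bounds $gD$ when $g$ increases.

\section{Proof of the main results}

Let $(\cF_t)$ be the underlying filtration. For a continuous local martingale
$M$ with $M_0=0$ we use the exponential inequality
\begin{equation}\label{eq:expmart}
\Pb\Big(\sup_{t\ge0}\big(M_t-\eps\langle M\rangle_t\big)\ge x\Big)
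\le e^{-2\eps x},\qquad\eps,x>0 .
\end{equation}
In particular, almost surely $M_t\le\eps\langle M\rangle_t+O(1)$ for every
$\eps>0$.

\subsection{Dealing with the energy}\label{sec:energy}

Set $Q_t=|\nabla\phi_t|^2(X_t)$ and $\Psi_t=D_t+\phi_t(X_t)$.

\begin{lem}\label{lem:energy}
We have $\norm{\phi_t}\le C\sqrt{D_t}$ and $\dot D_t=-\Delta\phi_t(X_t)$.
Consequently $\sqrt{D_t}$ is Lipschitz in $t$ with a deterministic constant,
and $\Psi_t\ge D_t/2-C$. Moreover,
\begin{equation}\label{eq:energy}
d\Psi_t=\big(V(X_t,X_t)-g(t)Q_t\big)dt+dN_t,
\end{equation}
where $N$ is a martingale with $d\langle N\rangle_t=2Q_t\,dt$.
\end{lem}

\begin{proof}
Since $K$ is symmetric, $\dot D_t=K_{\ell_t}(X_t)=-\Delta\phi_t(X_t)$. For
smooth $u$ and any $k$, the Cauchy--Schwarz inequality for the form $K$ and
the smoothness of $K$ give
\[
|\langle\Delta\phi_t,u\rangle|\le\sqrt{2D_t}\,\langle u,Ku\rangle^{1/2}
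\le C_k\sqrt{D_t}\,\norm u_{H^{-k}} .
\]
Thus $\norm{\Delta\phi_t}_{H^k}\le C_k\sqrt{D_t}$. As $\phi_t$ is centered,
Sobolev embedding gives $\norm{\phi_t}\le C\sqrt{D_t}$. Finally, by It\^o's
formula,
\[
d\phi_t(X_t)=\big(V(X_t,X_t)+\Delta\phi_t(X_t)-g(t)Q_t\big)dt+dN_t .
\]
Adding $dD_t$ yields \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Add a constant to $\Psi$ to obtain a process $Z\ge1+D/2$. Then
$dZ\le C\,dt+dN$ and $d\langle N\rangle\le CZ\,dt$. By It\^o's formula,
$\frac{d}{dt}\E Z_t^k\le C_k\E Z_t^{k-1}$ for integers $k\ge1$, and so
$\E Z_t^k\le C_k(1+t)^k$. The Borel--Cantelli lemma at integer times and the
Lipschitz property of $\sqrt D$ give $D_t\le t^{1+o(1)}$ almost surely. This
proves the first assertion. Every limit point $\mu$ of $(\mu_t)$ therefore
satisfies $V_\mu=0$, which proves (i).

For (ii), let $A_t=\int_0^tgQ\,ds$. By \eqref{eq:energy},
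\begin{equation}\label{eq:A}
0\le A_t\le C(1+t)+N_t ,
\end{equation}
so $\E A_t^2\le C(1+t)^2$. Hence almost surely $A_{2^j}\le2^jj^{3/4}$ for
large $j$. By Cauchy--Schwarz,
\[
\int_{2^{j-1}}^{2^j}g\sqrt Q\,ds\le(C2^j/j)^{1/2}A_{2^j}^{1/2}=o(2^j),
\]
and thus $\int_0^tg\sqrt Q\,ds=o(t)$. For smooth $u$, It\^o's formula for
$u(X_t)$ now gives $\mu_t(\Delta u)\to0$ almost surely. Take $u=Gf$, with $f$
ranging over a countable set of smooth functions that is dense in $C(\M)$.
\end{proof}

\subsection{Dealing with the entropy production}\label{sec:entropy}

For $R\ge2$, let $d_R$ be the least dimension of a subspace
$E\subset C^\infty(\M)$ for which there is a smooth kernel $\tilde V$ with
\begin{equation}\label{eq:approx}
\tilde V(\cdot,y)\in E,\qquad
\norm{V(\cdot,y)-\tilde V(\cdot,y)}\le R^{-4}\quad\text{for all }y\in\M.
\end{equation}
Set $\Gamma(R)=(1+d_R)\log R$. Projecting $V(\cdot,y)$ onto the first $d$
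eigenfunctions of $\Delta$ causes an error $O(d^{-k})$ for every $k$,
uniformly in $y$, by Weyl's law and Sobolev embedding. Therefore
\[
\Gamma(R)=R^{o(1)},\qquad\text{and}\qquad
\Gamma(R)\le C\log R\ \text{ if $V$ has finite rank.}
\]

Let $C_0=2+\sup_y\norm{V(\cdot,y)}$ and
$B_T=\{\phi\in C^\infty(\M):\norm\phi\le C_0T\}$. Consider vector fields
$\Theta_t[\phi]$ on $\M$, indexed by $t\in[s,T]$ and $\phi\in C^\infty(\M)$.
We call this family \emph{$R$-admissible} if the following two conditions
hold.
\begin{itemize}
\item For $\phi$ in any finite-dimensional subspace, $\Theta_t[\phi](x)$ is
smooth in $(x,\phi)$, with all derivatives jointly continuous in
$(t,x,\phi)$.
\item Each $\Theta_t$, as a map from $(B_T,\norm\cdot)$ to the space of $C^1$
vector fields, is bounded by $R$ and $R$-Lipschitz.
\end{itemize}
All the families used below are polynomial in $\phi$.

\begin{prop}\label{prop:entropy}
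There is a constant $C$, depending only on $\M$ and $V$, with the following
property. Let $1\le s<T$, let $R\ge1+T+\sup_{[s,T]}g$, and let $\Theta$ be
$R$-admissible and $\cF_s$-measurable. For every $\lambda\ge0$, with
conditional probability at least $1-e^{-\lambda/2}$ given $\cF_s$,
\begin{equation}\label{eq:entropy}
\int_s^T\big(\dv\Theta_t[\phi_t]-|\Theta_t[\phi_t]|^2\big)(X_t)\,dt
\le\tfrac12\Sigma_{s,T}+C\Gamma(R)+\lambda .
\end{equation}
\end{prop}

\begin{proof}
We condition on $\cF_s$, so that $X_s$, $\phi_s$ and $\Theta$ are fixed. Put
$\delta=R^{-4}$ and
\[
F_t[\phi]=-\tfrac12g(t)\Delta\phi+\dv\Theta_t[\phi]-|\Theta_t[\phi]|^2 .
\]
We have to bound $\int_s^TF_t[\phi_t](X_t)\,dt$ from above. As a map from
$B_T$ to $C(\M)$, each $F_t$ is bounded by $CR^2$ and $CR^2$-Lipschitz. In
particular, we may assume that $T>s+\delta$.

1.) \emph{Reduction to finite dimension.} Take $E$ and $\tilde V$ as in
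\eqref{eq:approx}, with $\dim E=d_R$. For $z\in E$ with $\norm z\le\delta$
and $t\in[s+\delta,T]$, define the path functionals
\[
z_t=z+\int_{s+\delta}^t\tilde V(\cdot,X_r)\,dr,\qquad \psi_t=\phi_s+z_t .
\]
On every path, $z_t$, $\psi_t$ and $\phi_t$ lie in $B_T$, and
$\norm{\psi_t-\phi_t}\le CR\delta$. It follows that
\begin{equation}\label{eq:pathcomp}
\int_s^TF_t[\phi_t](X_t)\,dt\le C+\mathcal I,\qquad
\mathcal I:=\int_{s+\delta}^TF_t[\psi_t](X_t)\,dt .
\end{equation}
Let $\Pb_z$ be the law of the process which starts from $X_s$ and solves
\eqref{eq:sde} with the drift replaced by $0$ on $[s,s+\delta]$ and by
$-g\nabla\psi_t$ afterwards. On every path, the time integral of the squared
difference of the two drifts is at most
$CR^4\delta+CR(R^2\delta)^2\le C$. By Girsanov's theorem,
$\E_z[(d\Pb/d\Pb_z)^2]\le C$. Hence, for every set $A$ of paths on $[s,T]$,
\begin{equation}\label{eq:girsanov}
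\Pb(A)\le C\,\Pb_z(A)^{1/2}.
\end{equation}

2.) \emph{An $L^2$ contraction.} Under $\Pb_z$, after time $s+\delta$, the
pair $(X_t,z_t)$ is a diffusion on $\M\times E$ with generator
\[
\mathcal L_t=\Delta-g(t)\nabla(\phi_s+z)\cdot\nabla
+\partial_{\tilde V(\cdot,x)} .
\]
The last term is the derivative in $z$ in the direction $\tilde V(\cdot,x)$.
Choose a smooth $\chi\colon E\to[0,1]$ which equals $1$ for
$\norm z\le C_0T$ and $0$ for $\norm z\ge2C_0T$. For this diffusion, started
from an arbitrary $(x,z)$ at time $t\in[s+\delta,T]$, set
\[
w(t,x,z)=\E_{t,x,z}\Big[\exp\Big(\int_t^TF_r[\phi_s+z_r](X_r)\,dr\Big)
\chi(z_T)\Big].
\]
The component $z_r$ moves with bounded speed, so $w$ has compact support and
involves the coefficients only on a compact set. They are smooth in $(x,z)$.
By smooth dependence on the initial condition, $w$ is smooth in $(x,z)$ and
solves the Feynman--Kac equation
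$\partial_tw+\mathcal L_tw+F_t[\phi_s+z]w=0$.

We multiply this equation by $w$ and integrate against $\cU(dx)\,dz$, where
$dz$ is a Lebesgue measure on $E$. The direction $\tilde V(\cdot,x)$ does not
depend on $z$, so the last term of $\mathcal L_t$ contributes zero. The drift
contributes $\frac12g\int\Delta(\phi_s+z)\,w^2$, which cancels the first term
of $F_t$. What remains is
\[
\frac12\frac d{dt}\int w^2
=\int\big(|\nabla w|^2-w^2\dv\Theta+w^2|\Theta|^2\big)
=\int|\nabla w+w\Theta|^2\ge0 .
\]
Hence $\int w(s+\delta,\cdot,\cdot)^2\le\int\chi^2$.

3.) \emph{Choice of $z$.} Comparing the volumes of the balls of radii
$\delta$ and $2C_0T$ in $E$, we find $z$ with $\norm z\le\delta$ and
\[
\norm{w(s+\delta,\cdot,z)}_2^2\le(2C_0T/\delta)^{d_R}.
\]
Under $\Pb_z$, the density of $X_{s+\delta}$ is a heat kernel and is bounded
by $C\delta^{-n/2}$. Also $\chi(z_T)=1$. Thus
\[
\E_ze^{\mathcal I}=\E_z\,w(s+\delta,X_{s+\delta},z)
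\le C\delta^{-n/2}(2C_0T/\delta)^{d_R/2}\le e^{C\Gamma(R)} .
\]
By Markov's inequality and \eqref{eq:girsanov},
$\Pb(\mathcal I\ge x)\le e^{C\Gamma(R)-x/2}$ for all $x$. In view of
\eqref{eq:pathcomp}, this proves the proposition.
\end{proof}

By elliptic regularity,
\begin{equation}\label{eq:elliptic}
\norm{\nabla Gh}_\infty\le C\norm h_\infty,\qquad
\norm{\nabla Gh}_{C^1}\le C\norm h_{C^1}.
\end{equation}

\begin{lem}\label{lem:average}
Let $s,T,R,\lambda$ be as in Proposition~\ref{prop:entropy}. Let $h_t[\phi]$
be a deterministic family of centered functions such that
$\nabla Gh_t[\phi]$ is $R$-admissible, and let $\eta\in(0,1]$. With
probability at least $1-2e^{-\lambda/2}$,
\[
\Big|\int_s^Th_t[\phi_t](X_t)\,dt\Big|
\le\frac{\frac12\Sigma_{s,T}+C\Gamma(R)+\lambda}{\eta}
+C\eta\int_s^T\norm{h_t[\phi_t]}_\infty^2\,dt .
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:entropy} to $\Theta=\pm\eta\nabla Gh$, whose divergence is
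$\mp\eta h$, and use \eqref{eq:elliptic}.
\end{proof}

\subsection{Dealing with at most linear weights}

For random variables $Y_T$ and numbers $b_T>0$, write $Y_T\prec b_T$ if
\[
\Pb(|Y_T|>T^\eps b_T)=O(T^{-k})\quad\text{for all }\eps,k>0 .
\]
In this subsection, Proposition~\ref{prop:entropy} and
Lemma~\ref{lem:average} are applied with $s=t_0$, $R=T^C$ and
$\lambda=T^\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
1.) \emph{The size of the potential.} Since $g$ is nonincreasing, integration
by parts in \eqref{eq:Sigma} gives
\begin{equation}\label{eq:Sigmasub}
\Sigma_{t_0,t}\le C-g(t)D_t\le C .
\end{equation}
Apply Proposition~\ref{prop:entropy} with $\Theta=0$ on $[t_0,j]$, for each
integer $j\in(t_0,T]$. Since $g$ is bounded and nonincreasing and $\sqrt D$
is Lipschitz, a union bound yields
\begin{equation}\label{eq:gD}
\sup_{t_0\le t\le T}g(t)D_t\prec1 .
\end{equation}
Moreover, Lemma~\ref{lem:average} with $\eta=1/b_T$ and \eqref{eq:Sigmasub}
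show that, for deterministic $b_T\ge1$,
\begin{equation}\label{eq:rule}
\int_{t_0}^T\norm{h_t[\phi_t]}_\infty^2\,dt\prec b_T^2
\quad\Longrightarrow\quad
\int_{t_0}^Th_t[\phi_t](X_t)\,dt\prec b_T .
\end{equation}

2.) \emph{A time-dependent test function.} We may assume that $\cU(f)=0$. Fix
$T\ge t_0+1$, write $\sigma=\sigma_\beta(T,f)$, and for $t\in[t_0,T]$ set
\[
u_t=\exp\Big(-\int_t^Tg(s)\,ds\;V\Big)Gf,\qquad
p_t=\norm{\nabla u_t}_2+1/T .
\]
By the spectral theorem on $H$, the function $p_t$ is nondecreasing and
bounded uniformly in $T$. Thus $\sigma^2\le CT$. The interval $[T-1,T]$ in
\eqref{eq:sigma} shows that $\sigma\ge c$, and so
$\int_{t_0}^Tp_t^2\,dt\le C\sigma^2$.

Since $\partial_tu_t=gVu_t$ and $V$ is smooth, we have
$\norm{u_t}_{H^k}\le C_kT$ for every $k$. Interpolation between $H^1$ and
$H^k$, with $k$ large, gives
$\norm{u_t}\le C_\eps T^{\eps/2}p_t^{1-\eps/2}$. As $p_t\ge1/T$, we get
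\begin{equation}\label{eq:interp}
\norm{u_t}\le C_\eps T^\eps p_t\quad\text{for every }\eps>0 .
\end{equation}

3.) \emph{Martingale approximation.} Let $f_t=-\Delta u_t$, so that $f_T=f$
and $\partial_tf_t=gKu_t$. By the symmetry of $K$,
\begin{equation}\label{eq:dual}
\ell_t(Ku)=\langle-\Delta\phi_t,u\rangle=\cU(\nabla\phi_t\cdot\nabla u)
\quad\text{for all smooth }u.
\end{equation}
Therefore
\begin{align*}
d\,\ell_t(f_t)&=\big(f_t(X_t)+g\,\cU(\nabla\phi_t\cdot\nabla u_t)\big)dt,\\
d\,u_t(X_t)&=\big(gVu_t-f_t-g\nabla\phi_t\cdot\nabla u_t\big)(X_t)\,dt+dM_t,
\end{align*}
where $M$ is a martingale with $M_{t_0}=0$ and
$d\langle M\rangle_t=2|\nabla u_t|^2(X_t)\,dt$. Adding the two lines gives
\begin{equation}\label{eq:decomp}
\ell_T(f)=M_T+\int_{t_0}^Th_t[\phi_t](X_t)\,dt
+\ell_{t_0}(f_{t_0})+u_{t_0}(X_{t_0})-u_T(X_T),
\end{equation}
with the centered functions
\[
h_t[\phi]=g(t)\big(Vu_t-\nabla\phi\cdot\nabla u_t
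+\cU(\nabla\phi\cdot\nabla u_t)\big).
\]
By \eqref{eq:elliptic} and \eqref{eq:interp}, the family $\nabla Gh$ is
$T^C$-admissible, and the last three terms of \eqref{eq:decomp} are $\prec1$.

Let $\bar g_T$ be the average of $g$ over $[t_0,T]$. We have
$\norm{h_t[\phi_t]}_\infty^2\le Cg^2(1+D_t)\norm{u_t}^2$. Hence, by
\eqref{eq:gD} and \eqref{eq:interp},
\[
\int_{t_0}^T\norm{h_t[\phi_t]}_\infty^2\,dt\prec1+\int_{t_0}^Tg\,p_t^2\,dt
\le1+\bar g_T\int_{t_0}^Tp_t^2\,dt\le1+C\bar g_T\sigma^2 .
\]
The middle step is Chebyshev's integral inequality, which applies because $g$
and $p$ are monotone in opposite directions. Now \eqref{eq:rule} gives
\begin{equation}\label{eq:rest}
\ell_T(f)-M_T\prec1+\sqrt{\bar g_T}\,\sigma .
\end{equation}
We also apply \eqref{eq:rule} to the functions
$|\nabla u_t|^2-\norm{\nabla u_t}_2^2$. Since
$\int p_t^4\,dt\le C\sigma^2$, this gives
\begin{equation}\label{eq:bracket}
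\langle M\rangle_T-\sigma^2\prec\sigma .
\end{equation}

4.) \emph{Conclusion.} By \eqref{eq:interp},
$\langle M\rangle_T\le C_\eps T^\eps\sigma^2$ on every path, so
$M_T\prec\sigma$ by \eqref{eq:expmart}. Together with \eqref{eq:rest}, this
shows that $\ell_T(f)\prec\sigma$. The Borel--Cantelli lemma proves (i) along
the integers. For $t\in[T,T+1]$ we have $|\ell_t(f)-\ell_T(f)|\le C$ and
$\sigma_\beta(t,f)\ge c\,\sigma_\beta(T,f)$, so (i) follows.

In (ii) we may take $\gamma<1$. Then $\bar g_T\le CT^{-\gamma}$, and the
interval $[T-T^\gamma,T]$ in \eqref{eq:sigma} shows that
$\sigma^2\ge cT^\gamma$. The left sides of \eqref{eq:rest} and
\eqref{eq:bracket} are bounded on every path by a power of $T$. Consequently
\[
\frac{\ell_T(f)-M_T}{\sigma}\to0,\qquad
\frac{\langle M\rangle_T}{\sigma^2}\to1\qquad\text{in }L^2(\Pb).
\]
By the Dambis--Dubins--Schwarz theorem, $M_T/\sigma$ is the value of a
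Brownian motion at time $\langle M\rangle_T/\sigma^2$. It therefore converges
in law to $\cN(0,1)$. Since $\E M_T^2=\E\langle M\rangle_T$, both claims of
(ii) follow.

Finally, by the spectral theorem, the integrand in \eqref{eq:sigma} is
bounded and is a nonincreasing function of $\int_t^Tg$. Under the hypotheses
of (iii), we thus have
$\sigma_{\tilde\beta}^2(T,f)\le\sigma_\beta^2(T,f)+C$. As
$\sigma_\beta(T,f)\to\infty$, (iii) follows from (ii).
\end{proof}

\subsection{Dealing with superlinear weights}

In this subsection Assumptions~\ref{ass:nd} and~\ref{ass:super} hold. The
bound \eqref{eq:Sigmasub} is no longer available, and our aim is to replace
it by $\Sigma_{t_0,T}=O(\log\beta(T))$.

By Assumption~\ref{ass:nd}, a function in the span of the $V(\cdot,y)$ is
determined by its gradient and Hessian at one point. So $V$ and $K$ have
finite rank, and diagonalizing $K$ gives
$D_t\le C\norm{\Delta\phi_t}_2^2\le C\norm{\phi_t}^2$. By compactness,
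$|\nabla\phi_t|^2+|\operatorname{Hess}\phi_t|^2\ge c\norm{\phi_t}^2$
everywhere on $\M$. Bochner's formula
\[
\tfrac12\Delta|\nabla\phi|^2=|\operatorname{Hess}\phi|^2
+\nabla\phi\cdot\nabla\Delta\phi+\operatorname{Ric}(\nabla\phi,\nabla\phi)
\]
and Young's inequality then give a constant $c_1>0$ such that the vector field
$\Xi[\phi]=\nabla|\nabla\phi|^2$ satisfies
\begin{equation}\label{eq:bochner}
\dv\Xi[\phi_t](X_t)\ge c_1D_t-CQ_t,\qquad
|\Xi[\phi_t](X_t)|^2\le CD_tQ_t .
\end{equation}
On an interval ending at a large time $T$, the multiples of $\Xi$ used below
are $R$-admissible with $R=C\beta(T)^2$. For this value,
$\Gamma(R)\le C\log\beta(T)$.

After increasing $t_0$ by one, set $\theta(t)=\log g(t)-\log g(t-1)$ for
$t\ge t_0$. By Assumption~\ref{ass:super}, $g'/g$ decreases to zero. Hence
\begin{equation}\label{eq:theta}
0\le g'\le\theta g,\qquad\theta\downarrow0,\qquad\theta'\to0,\qquad
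\int_{t_0}^T\theta\,dt\le\log g(T)+C .
\end{equation}
Concavity also gives
$\theta(t)\le(t-t_0)^{-1}\log(g(t)/g(t_0))\le Cg(t)/t$ for large $t$.

\begin{lem}\label{lem:rough}
Almost surely, $\theta(t)^2D_t\to0$.
\end{lem}

\begin{proof}
Let $j$ be a large integer, and set
\[
a=g(j),\qquad r=1+\sqrt{D_j},\qquad r_j^*=C_1(1+a^{-1}\log j).
\]
The large constant $C_1$ will be chosen last, and the constants $C$ below do
not depend on it. We work on the event $\{r\ge r_j^*\}\in\cF_j$. For
$t\in[j,j+1]$, Lemma~\ref{lem:energy} then gives $r^2/2\le D_t\le2r^2$ and
$|\dot D_t|+|\phi_t(X_t)|\le Cr$.

By \eqref{eq:energy} and by \eqref{eq:expmart} with $\eps=a/4$, outside an
event of probability $j^{-2}$,
\[
a\int_j^{j+1}Q\,dt\le Cr+N_{j+1}-N_j
\le Cr+\frac a2\int_j^{j+1}Q\,dt+\frac{4\log j}a .
\]
Thus $a\int_j^{j+1}Q\,dt\le Cr$. Since $0\le g(t)-a\le C\theta(j)a$ on
$[j,j+1]$, we also have
\[
\Sigma_{j,j+1}\le a(D_j-D_{j+1})+C\theta(j)ar .
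\]
Apply Proposition~\ref{prop:entropy} on $[j,j+1]$ with
$\Theta=\eta ar^{-1}\Xi$, where $\eta\in(0,1)$, and $\lambda=4\log j$. Using
\eqref{eq:bochner} and dividing by $a$, we find that outside another event of
probability $j^{-2}$,
\[
\big(\tfrac12c_1\eta-C\eta^2-C\theta(j)\big)r
\le\tfrac12(D_j-D_{j+1})+C(1+a^{-1}\log j).
\]
Choose $\eta$ small and then $C_1$ large. By the Borel--Cantelli lemma,
almost surely for all large $j$, the inequality $1+\sqrt{D_j}\ge r_j^*$
implies $D_{j+1}\le D_j$.

Since $\sqrt D$ is Lipschitz, it follows that
$\sqrt{D_j}\le\max_{t_0\le i\le j}r_i^*+O(1)$. Now $\theta(i)r_i^*\to0$ by the
bound following \eqref{eq:theta}, and $\theta$ decreases to zero. Hence
$\theta(j)\sqrt{D_j}\to0$, and the same holds along all times.
\end{proof}

\begin{lem}\label{lem:fine}
Almost surely, $g(T)D_T\le C\log\beta(T)$ and
$\Sigma_{t_0,T}\le C\log\beta(T)$ for all large $T$.
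\end{lem}

\begin{proof}
All integrals in this proof are over $[t_0,T]$. Set
\[
S_T=\int\theta gD\,dt,\qquad I_T=\int\theta gQ\,dt,\qquad
J_T=\int\theta^2g^2DQ\,dt .
\]
Integration by parts in \eqref{eq:Sigma} gives
\begin{equation}\label{eq:Sigmasuper}
\Sigma_{t_0,T}\le C-g(T)D_T+S_T .
\end{equation}

1.) Multiply \eqref{eq:energy} by $\theta$ and integrate by parts. Since
$\Psi\ge-C$ and $\theta'\le0$,
\[
I_T\le C+C\int\theta\,dt+\int\theta\,dN .
\]
The bracket of the last term is at most $CI_T$. By \eqref{eq:expmart} and
\eqref{eq:theta}, almost surely
\begin{equation}\label{eq:I}
I_T\le C\log\beta(T)\quad\text{for all large }T.
\end{equation}

2.) Next multiply \eqref{eq:energy} by $\theta^2gD$. The process
$Y_t=\frac12D_t^2+D_t\phi_t(X_t)$ satisfies
$D\,d\Psi=dY-\phi_t(X_t)\,dD$. Therefore
\begin{align*}
J_T={}&-\big[\theta^2gY\big]_{t_0}^T+\int(2\theta\theta'g+\theta^2g')Y\,dt\\
&+\int\theta^2g\big(D\,V(X_t,X_t)+\phi_t(X_t)\dot D\big)dt
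+\int\theta^2gD\,dN .
\end{align*}
By Lemma~\ref{lem:energy}, $-CD\le Y\le CD(1+D)$ and
$|\phi_t(X_t)\dot D|\le CD$. Using $\theta'\le0\le g'\le\theta g$, we obtain
\[
J_T\le C+C\theta(T)^2g(T)D_T
+C\int\big(\theta+|\theta'|+\theta^2D\big)dS+\int\theta^2gD\,dN .
\]
The martingale has bracket $2\int\theta^2D\,dJ$. By Lemma~\ref{lem:rough} and
\eqref{eq:expmart}, it is almost surely at most $\frac12J_T+O(1)$. The
integrand in front of $dS$ tends to zero. So almost surely, for every
$\eps>0$,
\begin{equation}\label{eq:J}
J_T\le\eps\big(S_T+g(T)D_T\big)+O(1).
\end{equation}

3.) Apply Proposition~\ref{prop:entropy} on $[t_0,T]$ with
$\Theta_t=c_1^{-1}\theta(t)g(t)\Xi$ and $\lambda=8\log\beta(T)$. By
\eqref{eq:bochner} and \eqref{eq:Sigmasuper}, outside an event of probability
$\beta(T)^{-4}$,
\begin{equation}\label{eq:close}
\tfrac12\big(S_T+g(T)D_T\big)\le C\big(I_T+J_T+\log\beta(T)\big).
\end{equation}
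Let $T$ range over the grid obtained by dividing each interval $[j,j+1]$ into
$\lceil g(j+1)\rceil$ equal parts. The exceptional probabilities are summable
over this grid. From \eqref{eq:I}, \eqref{eq:J} and \eqref{eq:close} we get
$S_T+g(T)D_T\le C\log\beta(T)$ at all large grid points, almost surely.

This bound extends to all large $T$. Indeed, $S$ is nondecreasing, and
between neighboring grid points $g$ changes by a bounded factor and $\sqrt D$
by at most $C/g(T)$. The bound on $\Sigma_{t_0,T}$ follows from
\eqref{eq:Sigmasuper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Since $\norm{V_{\mu_t}}\le C\sqrt{D_t}/t$, the second estimate follows from
Lemma~\ref{lem:fine}. For the first, apply Lemma~\ref{lem:average} at large
integers $T$, with
\[
h=f-\cU(f),\qquad R=C\beta(T)^2,\qquad
\eta=\sqrt{\log\beta(T)/T},\qquad\lambda=4\log T .
\]
By Lemma~\ref{lem:fine} and the Borel--Cantelli lemma,
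$\ell_T(h)=O(\sqrt{T\log\beta(T)})$ almost surely. Between consecutive
integers, $\ell_t(h)$ changes by a bounded amount.
\end{proof}

\subsection{Putting the two regimes together}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Almost surely,
\begin{equation}\label{eq:both}
g(t)\norm{\phi_t}^2\le t^{o(1)},\qquad\Sigma_{t_0,t}\le t^{o(1)} .
\end{equation}
For $\alpha\le1$ this follows from \eqref{eq:Sigmasub} and \eqref{eq:gD}, and
for $\alpha>1$ from Lemma~\ref{lem:fine}. By \eqref{eq:dual},
\[
\xi_t=\sqrt{g(t)}\,\ell_t(f)=\sqrt{g(t)}\;\cU(\nabla\phi_t\cdot\nabla u).
\]
So $\xi_t$ is a linear function of $\phi_t$, we have $|\xi_t|\le t^{o(1)}$,
and $\dot\xi_t=\sqrt{g(t)}\,f(X_t)+\frac{\alpha-1}{2t}\xi_t$.

Fix an integer $k\ge0$ and let $Z_t=g(t)^{-1/2}\xi_t^k\,u(X_t)$. It\^o's
formula gives
\begin{equation}\label{eq:Z}
dZ_t=\Big(\zeta_t(X_t)+\frac{(k-1)(\alpha-1)}{2t}Z_t\Big)dt+dM_t,
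\end{equation}
where $d\langle M\rangle_t\le Cg(t)^{-1}\xi_t^{2k}\,dt$ and
\[
\zeta_t=k\xi_t^{k-1}uf-\xi_t^k\sqrt{g(t)}\,\nabla\phi_t\cdot\nabla u
+g(t)^{-1/2}\xi_t^k\,\Delta u .
\]
The first term is absent when $k=0$. Note that
$\cU(\zeta_t)=k\langle u,Ku\rangle\xi_t^{k-1}-\xi_t^{k+1}$.

Let $a=\min\{\alpha,1\}$, so that $1/g(t)\le Ct^{1-a}$. By \eqref{eq:both},
\[
|Z_t|+\norm{\zeta_t}_\infty\le t^{(1-a)/2+o(1)},\qquad
\langle M\rangle_T\le T^{2-a+o(1)} .
\]
In particular $M_T=o(T)$, by the law of the iterated logarithm for
time-changed Brownian motion. Thus \eqref{eq:Z} gives
$\int_{t_0}^T\zeta_t(X_t)\,dt=o(T)$ almost surely.

The functions $h_t=\zeta_t-\cU(\zeta_t)$ are polynomial in $\phi_t$, and
$\nabla Gh$ is $T^C$-admissible by \eqref{eq:elliptic}. Apply
Lemma~\ref{lem:average} at integers $T$, with $\eta=T^{-1+a/2}$ and
$\lambda=4\log T$. By \eqref{eq:both}, almost surely
$|\int_{t_0}^Th_t(X_t)\,dt|\le T^{1-a/2+o(1)}$. Subtracting the two
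estimates, we get
\[
\frac1T\int_{t_0}^T
\big(\xi_t^{k+1}-k\langle u,Ku\rangle\xi_t^{k-1}\big)dt\to0
\quad\text{almost surely.}
\]
This holds first along the integers, and then along all $T$ because
$|\xi_t|\le t^{o(1)}$.

This is the recursion for the Gaussian moments. By induction on $k$, all
moments of $\frac1T\int_0^T\delta_{\xi_t}dt$ converge to those of
$\cN(0,\langle u,Ku\rangle)$, which implies weak convergence. Since $Ku\ne0$,
the variance is positive, and so $\limsup|\xi_t|=\infty$. Together with
$|\xi_t|\le t^{o(1)}$, this gives the exponent.
\end{proof}

\section{A closer investigation of the case $\M=\Sp^1$}

We now take $\M=\R/2\pi\mathbb Z$ and exhibit two different ways in which
increasing the weight can destroy convergence to $\cU$.

\subsection{Exponential weights}

The kernel $V(x,y)=\cos x\cos y$ satisfies Assumptions~\ref{ass:V}
and~\ref{ass:nd}. By Theorem~\ref{thm:super}, $\mu_t\to\cU$ for weights as
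large as $te^{t/\log\log t}$.

\begin{prop}\label{prop:exp}
Let $V(x,y)=\cos x\cos y$ and $\beta(t)=te^{2\kappa t}$ with $\kappa>0$.
Almost surely, $\cU$ is not a limit point of $\mu_t$ as $t\to\infty$.
\end{prop}

\begin{proof}
1.) Let $Y_t=e^{\kappa t}\int_0^t\cos X_s\,ds$. With a real Brownian motion
$B$,
\[
dX_t=\sqrt2\,dB_t+e^{\kappa t}Y_t\sin X_t\,dt,\qquad
dY_t=\big(e^{\kappa t}\cos X_t+\kappa Y_t\big)dt .
\]
Let $m_t$ be the normalized occupation measure of $(X,Y)$, and let
$A=y\sin x\,\partial_x+\cos x\,\partial_y$. We claim that almost surely:
\begin{enumerate}
\item[(a)] $m_t(y^2\sin^2x)=O(1)$;
\item[(b)] $m_t(A\psi)\to0$ for all $\psi\in C_c^1(\M\times\R)$;
\item[(c)] $m_t\big((\cos2x-\kappa y^2\sin^2x)e^{-y^2}\big)\to0$.
\end{enumerate}
Since $gQ=Y^2\sin^2X$ and $g\ge1$, (a) follows from \eqref{eq:A} and
\eqref{eq:expmart}. For (b), apply It\^o's formula to
$e^{-\kappa t}\psi(X_t,Y_t)$, for a countable dense family of smooth
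compactly supported $\psi$. For (c), apply it to $e^{-y^2}\sin^2x$, which is
annihilated by $A$.

Suppose that $\mu_{t_j}\to\cU$, with $t_j\to\infty$, on a path satisfying
(a)--(c). Since $\cU$ gives no mass to the zeros of $\sin$, (a) shows that
$(m_{t_j})$ is tight. Any limit point $m$ has first marginal $\cU$. By (b),
it is invariant under the complete flow of $A$.

2.) There is only one probability measure with these two properties. To see
this, consider the strip $(0,\pi)\times\R$, the other strip being analogous.
Put $p(x)=-\log\sin x$. Apart from the fixed point $(\pi/2,0)$, which has no
mass, the strip is the union of the periodic orbits
$\{y^2/2+p(x)=h\}$, $h>0$. Let $\tau_h$ be the occupation measure of one
period of this orbit. On the strip, $m=\int\tau_h\,\nu(dh)$ for some measure
$\nu$.

Since $\dot x=y\sin x$, the first marginal of $\tau_h$ has density
$\sqrt2\,e^{p(x)}(h-p(x))^{-1/2}$ on $\{p(x)<h\}$. The condition on the
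marginal of $m$ thus reads
\[
\int_{(p,\infty)}(h-p)^{-1/2}\,\nu(dh)=\frac{e^{-p}}{2\sqrt2\,\pi}
\quad\text{for almost every }p>0 .
\]
This is Abel's equation. If we multiply by $(p-p_0)^{-1/2}$ and integrate
over $p>p_0$, the left side becomes $\pi\,\nu((p_0,\infty))$. So $\nu$ is
determined, and hence so is $m$.

3.) The measure $\cU\otimes\cN(0,1)$ is invariant, because the vector field
$e^{-y^2/2}A$ is divergence free. It must therefore equal $m$. But it gives a
strictly negative integral to the bounded continuous function in (c), which
is a contradiction.
\end{proof}

\subsection{General Mercer kernels}\label{sec:trap}

Choose a smooth centered function $v$ on the circle with $v(x)=1+x^2/2$ for
$|x|\le1$, and let $V(x,y)=v(x)v(y)$. This is a centered Mercer kernel of
rank one. For $\beta\equiv1$ we therefore have $\mu_t\to\cU$ almost surely
\cite{BR3,HR}.

\begin{prop}\label{prop:trap}
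For this kernel, let $X_0=0$ and $\beta(t)=t^\alpha$ with $\alpha>0$. With
positive probability, $X$ never leaves $(-1,1)$.
\end{prop}

\begin{proof}
Until the exit time, $dX_t=\sqrt2\,dB_t-t^\alpha\mu_t(v)X_t\,dt$ and
$\mu_t(v)\ge1$. By the comparison theorem for one-dimensional equations
\cite[Theorem~VI.1.1]{IW}, $X^2$ is dominated until that time by a process
with the law of $U^2$, where
\[
dU_t=\sqrt2\,dB_t-t^\alpha U_t\,dt,\qquad U_0=0 .
\]
Solving this linear equation and applying the law of the iterated logarithm
shows that $U_t\to0$ almost surely. So $U$ is a centered Gaussian element of
the separable Banach space $C_0([0,\infty))$. Such an element lies in the
open unit ball with positive probability.
\end{proof}

\end{document}
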